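# Induced subgraphs of bounded treewidth in claw-free and fork-free graphs: algorithms and kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermelin, Mnich and van Leeuwen proved that finding an induced copy of $kH$ in a claw-free graph is fixed-parameter tractable for each fixed connected $H$, and has a polynomial kernel when $H$ is complete. We show that every pattern of bounded treewidth can be found as an induced subgraph of a claw-free graph in time single-exponential in the size of the pattern. Fixed-parameter tractability extends to fork-free graphs. We also give a polynomial kernel on claw-free graphs for every fixed $H$, with worst-case exponent within an additive 4 of optimal. This answers two of their open questions.

## 1. Introduction

An *embedding* of a pattern $P$ in a graph $G$ is an injection $V(P)\to V(G)$ that preserves adjacency and non-adjacency. **Induced Subgraph** asks whether an embedding exists. In **List Induced Subgraph**, each $u\in V(P)$ must also be mapped into a given list $L(u)\subseteq V(G)$. **Induced $H$-Matching** is the case without lists in which $P=kH$, the disjoint union of $k$ copies of $H$. Throughout,

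$$n=|V(G)|,\qquad p=|V(P)|,\qquad t=\operatorname{tw}(P)+1,\qquad h=|V(H)|,$$

and we may assume $2\le p\le n$. The *claw* is $K_{1,3}$, and the *fork* is the claw with one edge subdivided. Every claw-free graph is fork-free.

### Previous results

To my knowledge, the best previous results for Induced $H$-Matching on claw-free graphs are those of Hermelin, Mnich and van Leeuwen [HML]:

* For fixed **connected** $H$, the problem is fixed-parameter tractable (FPT) in $k$. The algorithm enumerates $(hk)^{O(hk)}$ configurations, and its polynomial factor is $n^{O(h)}$.
* For fixed **complete** $H$, there is a polynomial kernel. It applies a Karp reduction to a Weighted Independent Set instance with $O(k^{2h+4})$ vertices.

They asked whether the algorithm extends to disconnected $H$, and whether the kernel extends to non-complete $H$. They also proved W[1]-hardness on $K_{1,4}$-free graphs.

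On line graphs, these problems essentially reduce to non-induced subgraph problems. There, color-coding [AYZ] and set-packing kernels [F+, DM] apply; see [KK] for recent kernels. On claw-free graphs, Induced Disjoint Paths is also FPT [GPL]. On fork-free graphs, the case $H=K_1$ is polynomial [Al, LM].

### New results

All algorithms below are deterministic.

**Theorem 1.** On claw-free graphs, Induced Subgraph can be solved in time
$$2^{O(p\cdot\min\{t,\ \log p\})}\,n^{O(t)},$$
and List Induced Subgraph in time $p^{O(p)}n^{O(t)}$.

In particular, for every fixed $H$, connected or not, Induced $H$-Matching takes time $2^{O(k)}n^{O(\operatorname{tw}(H)+1)}$. The theorem also covers patterns with arbitrarily large components.

**Theorem 2.** On fork-free graphs, List Induced Subgraph can be solved in time $p^{O(p)}n^{O(t)}$.

**Theorem 3.** Fix any graph $H$. Given a claw-free graph $G$ and an integer $k$, one can compute in polynomial time a set $X$ of $O(k^{h+1})$ vertices such that $kH$ embeds in $G$ if and only if it embeds in $G[X]$. Moreover:

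* If $H$ is connected and $h\ge3$, then $G[X]$ can be encoded in $O(k^{h+1}\log k)$ bits.
* If $H$ is complete, one can achieve $|X|=O(k^2)$.

The next theorem limits further improvement. ETH is the Exponential Time Hypothesis.

**Theorem 4.**

1. For every recursively enumerable hereditary class of claw-free patterns of unbounded treewidth, List Induced Subgraph on claw-free graphs is W[1]-hard.
2. Under ETH, List Induced Subgraph on claw-free graphs has no $f(p)n^{o(t)}$ algorithm. Also, for some fixed $H$, Induced $H$-Matching on line graphs has no $2^{o(k)}n^{O(1)}$ algorithm.
3. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, the following hold for all $\varepsilon>0$.
   * (a) For each $h\ge6$ there is a connected $h$-vertex graph $H$ such that Induced $H$-Matching on line graphs has no compression to $O(k^{h-3-\varepsilon})$ bits.
   * (b) For $H=K_h$ with $h\ge2$ and $h\ne3$, the bound $|X|=O(k^2)$ in Theorem 3 cannot be improved to $O(k^{2-\varepsilon})$.
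   * (c) Induced $K_2$-Matching has no polynomial kernel on fork-free graphs.

### Tools and credit

We use the version of the Chudnovsky–Seymour structure theorem [CS] proved in [HML]. The idea of color-coding that decomposition also comes from [HML]. Layers of small independence number go back to [PS], and our treewidth dynamic program follows [AYZ]. Sunflower marking is standard in packing kernels [DM, JM]. The passage to fork-free graphs follows the scheme of [LM].

We use three standard facts.

* **Universal sets and perfect hashing [NSS].** In time $2^{O(s)}N^{O(1)}$ one can construct a set of strings in $\{0,1\}^N$ that shows every pattern on every set of at most $s$ positions. In the same time one can construct maps $[N]\to[s]$ such that every set of size at most $s$ is mapped injectively by one of them.
* **Sunflowers [ER].** A *sunflower* is a family of sets whose pairwise intersections all equal one set, the *core*. Removing the core from a member leaves its *petal*. For fixed $s$ there is a constant $C_s$ such that any family of more than $C_sr^s$ sets of size at most $s$ contains a sunflower with $r$ members. It can be found in polynomial time.
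* **Tree decompositions [ACP].** An optimal tree decomposition of $P$ can be found in time $p^{O(t)}$.

## 2. Blocks in claw-free graphs

We need only one property of *fuzzy circular-arc graphs*, which is part of their definition in [HML]. Their vertices can be represented by closed, nondegenerate arcs of a circle so that:

* no arc properly contains another;
* arcs of adjacent vertices intersect;
* arcs of non-adjacent vertices share at most one point.

The following is [HML, Theorem 4.3], with the definition of a strip-structure unwound and the auxiliary vertices deleted.

**Theorem A [HML].** Let $G$ be a connected claw-free graph with $\alpha(G)>4$ that is not a fuzzy circular-arc graph. In polynomial time one can find a partition of $V(G)$ into sets $V_e$, and a family of cliques $C(r)$, such that every edge lies inside some $V_e$ or some $C(r)$. Each $V_e$ is of one of two kinds:

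1. It is a single vertex, lying in exactly two of the cliques.
2. It meets at most two of the cliques, none of its vertices lies in two of them, and $G[V_e]$ is an induced subgraph of a graph that is fuzzy circular-arc or has independence number at most 4.

**Lemma 5.** Given a claw-free graph $G$, one can find in polynomial time two indexed families of nonempty vertex sets, *hubs* and *stripes*, together called *blocks*, with these properties.

* **(B1)** Every vertex lies in one or two blocks, and every edge lies inside a block.
* **(B2)** Every hub is a clique.
* **(B3)** The stripes are pairwise disjoint, and each meets at most two hubs.
* **(B4)** Each stripe is partitioned into *layers* $D_1,D_2,\dots$ of independence number at most 4. Each edge inside the stripe lies within a layer or joins consecutive layers.

*Proof.* We first claim that in a connected claw-free graph with an arc representation as above, every breadth-first layer has independence number at most 4. Let $N_i$ be the set of vertices at distance $i$ from the root. The claim is clear for $i\le1$, so let $i\ge2$ and $N_i\neq\emptyset$.

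The union $U$ of the arcs of $N_0\cup\dots\cup N_{i-2}$ is connected, and it meets each arc of $N_i$ in finitely many points. Hence $U$ is an arc, and all arcs of $N_i$ lie in the closed complementary arc $[x,y]$.

Each $u\in N_i$ has a neighbor $w\in N_{i-1}$. The arc of $w$ meets $U$ and contains a point $z$ of the arc of $u$, so it contains $[x,z]$ or $[z,y]$. Among five independent vertices of $N_i$, we may assume by symmetry that the first alternative holds for three. Their arcs have disjoint interiors, so they are ordered from $x$ to $y$. For the last of them, the arc of $w$ contains the arcs of the other two. This is a proper containment, a contradiction. The claim follows.

Now run breadth-first search in each component of $G$. If all layers have independence number at most 4, make that component a stripe. Otherwise, by the claim, Theorem A applies to the component. Take the cliques $C(r)$ as hubs and the sets $V_e$ of the second kind as stripes. For (B4), concatenate breadth-first layerings of the components of each $G[V_e]$. ∎

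Fix these blocks. The *address* of a vertex is the set of blocks containing it. For each stripe $S$, number the hubs meeting it by distinct elements of $\{1,2\}$. The *label* $\lambda(v)$ of $v\in S$ is the number of the hub containing $v$, or $0$ if there is none. Within a stripe, the label determines the address. A vertex of label $0$ has no neighbor outside its stripe.

**Lemma 6 (exchange).** Let $\varphi$ embed $P$ in $G$, let $S$ be a stripe, and put $U=\varphi^{-1}(S)$. Suppose $\theta$ embeds $P[U]$ in $G[S]$ and $\lambda\circ\theta=\lambda\circ\varphi$ on $U$. Then replacing $\varphi$ by $\theta$ on $U$ gives an embedding of $P$ with the same addresses.

*Proof.* A vertex in $S$ and a vertex outside $S$ are adjacent exactly when they share a hub. This depends only on their addresses, which are unchanged. ∎

**Lemma 7.** Let $Q$ be an $s$-colorable graph with $q\le n$ vertices and with lists. For any stripe $S$, one can find a list embedding of $Q$ in $G[S]$, or decide that none exists, in time $2^qn^{O(s)}$.

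*Proof.* An embedding puts at most $4s$ vertices in each layer. Process the layers in order. A state after layer $i$ consists of the set $U\subseteq V(Q)$ mapped so far and the part $f_i$ of the map that goes into $D_i$.

A transition chooses at most $4s$ new vertices and a list-respecting map $f_{i+1}$ of them into $D_{i+1}$. It is allowed if $f_i\cup f_{i+1}$ embeds the subgraph induced by its domain, and no new vertex has a neighbor in $U\setminus\operatorname{dom}f_i$. By (B4), the transition sequences ending with $U=V(Q)$ are exactly the list embeddings. There are $2^qn^{O(s)}$ states and transitions. ∎

## 3. Proof of Theorem 1

Parts of $P$ that are far apart may be mapped into the same stripe, where they must be kept non-adjacent. A tree decomposition of $P$ does not capture these constraints. We therefore first fix the contents of the stripes, and then assemble $P$ from the resulting connected pieces.

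### Step 1: fixing the contents of the stripes

A *request* is a graph with at most $p$ vertices, each with a list and a label in $\{0,1,2\}$. A *solution* of a request in a stripe $S$ is an embedding in $G[S]$ that respects lists and labels. A list embedding $\varphi$ of $P$ defines a request at each stripe $S$ that it meets, namely $P[\varphi^{-1}(S)]$ with its lists and the labels $\lambda\circ\varphi$.

We encode such a request by one $b$-bit word per vertex. Two bits give the label, and one bit marks the last word. The remaining bits are used in one of two ways.

* **With or without lists.** They name the vertex of $P$. Here $b=\lceil\log_2p\rceil+3$.
* **Without lists.** Order the vertices by the layers of their images. Since $P$ is $t$-colorable, each layer receives at most $4t$ vertices. So adjacent vertices are fewer than $8t$ positions apart. The remaining bits record adjacency to the preceding $8t$ vertices. This determines the request up to isomorphism, with $b=8t+3$.

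Use the applicable encoding with the smaller $b$. In both encodings, every graph that can be decoded is $(8t+1)$-colorable. All requests of one embedding together occupy at most $bp$ bits.

Give each stripe its own segment of $bp$ positions in a binary string. Take a universal set of strings with $s=bp$, and do the following for each string.

For each stripe $S$, decode a request from the beginning of its segment and solve it by Lemma 7. Let $X_S$ be the image of the solution. If decoding fails or there is no solution, put $X_S=\emptyset$. The *atoms* are the vertex sets of the components of the graphs $G[X_S]$, together with the single vertices that lie in no stripe. By (B1)–(B3):

> **(1)** The atoms are disjoint and connected, and each meets at most two hubs. Vertices in different atoms are adjacent exactly when they share a hub.

Suppose a list embedding $\varphi$ exists. Its requests prescribe at most $bp$ positions, so for some string every stripe met by $\varphi$ decodes the correct request. Applying Lemma 6 to these stripes one at a time gives **a list embedding whose image is a union of atoms**. It remains to detect such an embedding.

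### Step 2: shapes

A *shape* consists of a partition of $V(P)$ into connected *parts* and a family $\mathcal K$ of nonempty cliques of $P$, with repetitions allowed. We require that each vertex lies in at most two members of $\mathcal K$, and that each edge between different parts lies in a member of $\mathcal K$.

To enumerate shapes, give each vertex three slots, one for its part and two for its cliques. Choose a rooted spanning tree in each part and each clique. For each slot, record whether it is unused, is a root, or has a specified slot of a specified neighbor as its parent. These data determine the shape. The average degree of $P$ is at most $2(t-1)$, so by the AM–GM inequality the number of possibilities is at most
$$\prod_{u\in V(P)}(3\deg u+2)^3\le(6t)^{3p}.$$

Fix a shape. A *placement* of a part $Q$ is a pair $(X,\beta)$, where $X$ is an atom and $\beta$ is a bijection from the members of $\mathcal K$ meeting $Q$ to the hubs meeting $X$. We require that some list-respecting isomorphism $\theta:P[Q]\to G[X]$ satisfies
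$$u\in K\iff\theta(u)\in\beta(K)\qquad\text{for all }u\in Q\text{ and all }K\in\mathcal K\text{ meeting }Q. \tag{2}$$
There are at most $2n$ candidate pairs for each part. Condition (2) only restricts lists, so Lemma 7 computes all placements. Single-vertex atoms are checked directly.

A choice of one placement $(X_Q,\beta_Q)$ for every part is *valid* if:

* (i) for each $K\in\mathcal K$, the hub $\beta_Q(K)$ is the same for all parts $Q$ meeting $K$; call it $\beta(K)$;
* (ii) the atoms $X_Q$ are pairwise distinct, and so are the hubs $\beta(K)$.

A list embedding whose image is a union of atoms gives a shape and a valid choice: take the nonempty preimages of atoms as parts, and those of hubs as $\mathcal K$.

Conversely, given a valid choice, let $\psi$ be the union of the corresponding isomorphisms $\theta$. It is injective, respects lists, and is an embedding on each part. Let $u,u'$ lie in different parts. By (1), $\psi(u)$ and $\psi(u')$ are adjacent exactly when they share a hub. By (2), (i) and (ii), this happens exactly when $u$ and $u'$ share a member of $\mathcal K$. By the definition of a shape, that is equivalent to $uu'\in E(P)$. So $\psi$ is a list embedding.

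### Step 3: finding a valid choice

Treat each vertex of $P$ as a variable whose value is a placement of its part. On an edge inside a part, require equal values. On an edge between parts, require the two bijections to agree on every $K\in\mathcal K$ containing that edge. Parts are connected and members of $\mathcal K$ are cliques. So the satisfying assignments are exactly the choices that satisfy (i).

A valid choice uses at most $p$ atoms and $2p$ hubs. Color all atoms and hubs with $3p$ colors, trying every map in a perfect hash family. Replace (ii) by the requirement that the objects $X_Q$ and $\beta(K)$, over all $Q$ and $K$, receive pairwise different colors. This implies (ii), and each valid choice satisfies it for some coloring.

Let each part and each member of $\mathcal K$ be *owned* by one of its vertices. Run dynamic programming over a nice tree decomposition of $P$ with bags of size at most $t$ and an empty root bag. A state consists of the values of the bag variables and the set of colors used by owners that have been forgotten.

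* Edge constraints are checked inside bags.
* When a vertex is forgotten, its value determines the images of the part and cliques that it owns. Their colors must be distinct and unused, and are added to the set.
* At a join node, the two color sets must be disjoint, and we take their union.

There are at most $(2n)^t2^{3p}$ states per node, so this step takes time $2^{O(p)}n^{O(t)}$.

We accept if some string and shape admit a valid choice. Steps 1 and 2 show that this is correct. The total time is $2^{O(bp)}(6t)^{3p}n^{O(t)}$. Since $t\le p$, we have $\log(6t)=O(b)$ for both encodings. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

A *module* is a vertex set $M$ such that each vertex outside $M$ is adjacent to all or none of $M$. A graph with at least three vertices is *prime* if its only nonempty modules are the singletons and the whole vertex set.

**Theorem B ([LM]; see also [DJMV, Theorem 4]).** If $G$ is prime and fork-free and $v\in V(G)$, then every prime induced subgraph of $G-N[v]$ is claw-free.

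**Lemma 8.** Suppose List Induced Subgraph can be solved in time $T$ whenever the pattern is an induced subgraph of $P$ and the host is a prime induced subgraph of $G$. Then it can be solved for $P$ and $G$ in time $p^{O(p)}n^{O(1)}T$.

*Proof.* We compute recursively, for every $U\subseteq V(P)$, whether $P[U]$ has a list embedding in $G$. This is trivial when $G$ has one vertex.

Otherwise, modular decomposition [HP] gives in polynomial time a partition of $V(G)$ into at least two modules $M_j$ whose quotient $G^*$ is prime or has two vertices. Here $G^*$ is the graph induced by one representative $v_j$ of each $M_j$. Compute the tables of all $G[M_j]$ recursively.

For each $U$, try every partition of $U$ into modules $U_i$ of $P[U]$. Choose $u_i\in U_i$ and give it the list
$$\{v_j: P[U_i]\text{ has a list embedding in }G[M_j]\}.$$
Test whether the graph induced by the $u_i$ has a list embedding in $G^*$.

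If $P[U]$ has a list embedding in $G$, the nonempty preimages of the $M_j$ form a successful partition. Conversely, for a successful partition, the embeddings of the $P[U_i]$ combine into one of $P[U]$, because two disjoint modules are joined either completely or not at all. The recursion has fewer than $2n$ nodes, and each makes at most $2^pp^p$ tests. ∎

By Lemma 8, it suffices to prove Theorem 2 for prime $G$, since induced subgraphs of $P$ have no larger treewidth. Choose $u\in V(P)$ of degree at most $t-1$. Try each of the at most $n^t$ list embeddings $\psi$ of $P[N[u]]$.

From the list of each other vertex of $P$, delete the image of $\psi$ and all vertices with the wrong adjacency to that image. All these lists now lie in $G-N[\psi(u)]$. Thus $\psi$ extends to $P$ exactly when $P-N[u]$ has a list embedding in $G-N[\psi(u)]$. By Theorem B, Theorem 1 and Lemma 8, this can be decided in time $p^{O(p)}n^{O(t)}$. ∎

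## 5. Proof of Theorem 3

We prove a stronger statement. Fix a set $\mathcal F$ of $c$ non-isomorphic connected graphs, each with at most $d$ vertices. Constants in this section depend on $\mathcal F$. Given an integer $p$, call a graph *relevant* if it has at most $p$ vertices and all its components are isomorphic to members of $\mathcal F$.

**Theorem 9.** Given a claw-free graph $G$ and $p$, one can compute in polynomial time a set $X$ of $O(p^{\max\{c,d\}+1})$ vertices such that every relevant graph that embeds in $G$ also embeds in $G[X]$. If $\mathcal F=\{K_d\}$, one can achieve $|X|=O(p^2)$.

Two vertex sets *touch* if they intersect or are joined by an edge. A *packing* is a family of pairwise non-touching induced copies of members of $\mathcal F$. In a claw-free graph, a vertex touches at most two members of a packing.

### 5.1 Removing abundant components

For each $F\in\mathcal F$, greedily compute a maximal packing of copies of $F$. If it has at least $2p$ members, put $2p$ of them into $X$ and delete $F$ from $\mathcal F$.

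This is safe. Any set of fewer than $p$ vertices leaves one of these copies untouched. So components isomorphic to $F$ can be added one at a time to any embedding of the other components.

For each remaining $F$, the maximal packing covers fewer than $2dp$ vertices, and every copy of $F$ touches one of them. Hence we may assume:

> **(3)** Every packing has at most $4cdp$ members.

### 5.2 From few addresses to few vertices

Call a set $\mathcal A$ of addresses *sufficient* if every relevant graph that embeds in $G$ has an embedding that uses only addresses in $\mathcal A$.

**Lemma 10.** Given a sufficient set $\mathcal A$, one can compute in polynomial time a set $X$ of size $O(|\mathcal A|+p^{c+1})$ with the embedding property of Theorem 9.

*Proof.* Call a subset $Y$ of a stripe *admissible* if every component of $G[Y]$ has at most $d$ vertices, and every component that avoids all hubs is isomorphic to a member of $\mathcal F$. Two admissible sets are *equivalent* if there is a label-preserving isomorphism between the graphs they induce. Put into $X$:

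* for each stripe that occurs in an address of $\mathcal A$, one representative of each equivalence class of its admissible subsets;
* for each address in $\mathcal A$ that consists only of hubs, $d$ vertices with that address, or all of them if there are fewer.

*Correctness.* Let $W$ be the image of a relevant graph, using only addresses in $\mathcal A$. For a stripe $S$, a component of $G[W\cap S]$ that avoids all hubs is a component of $G[W]$. So $W\cap S$ is admissible, and Lemma 6 lets us replace it by its representative.

Vertices with the same hub-only address have the same closed neighborhood. They form a clique, so $W$ contains at most $d$ of them. These can be replaced by retained vertices.

*Size.* Let $m_S$ be the largest size of a packing on the label-0 vertices of $S$. Label-0 vertices of different stripes are non-adjacent, so $\sum_Sm_S=O(p)$ by (3). An admissible subset of $S$ has at most two components that meet hubs, and at most $m_S$ other components. So there are $O((m_S+1)^c)$ classes, and each representative has at most $d(m_S+2)$ vertices. Therefore
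$$|X\cap S|=O(1+m_S^{c+1}). \tag{4}$$
Summing over the at most $|\mathcal A|$ retained stripes gives the bound.

*Computing the representatives.* Let $D_1,D_2,\dots$ be the layers of $S$, with an empty layer appended. Call $Y\subseteq D_1\cup\dots\cup D_i$ *$i$-admissible* if its components have at most $d$ vertices, and those that avoid both $D_i$ and all hubs are isomorphic to members of $\mathcal F$. Two such sets are *$i$-equivalent* if they have the same intersection with $D_i$ and some label-preserving isomorphism between them fixes this intersection pointwise.

At most four components of $G[Y]$ meet $D_i$, so $|Y\cap D_i|\le4d$. The class of $Y$ is determined by:

* the set $Y\cap D_i$;
* a constant-size description of the at most six components that meet $D_i$ or a hub;
* the number of other components of each of the $c$ types.

So there are $n^{O(c+d)}$ classes, and equivalence can be tested in polynomial time.

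If $Y$ is $(i+1)$-admissible, then $Y\setminus D_{i+1}$ is $i$-admissible by (B4). Also by (B4), replacing $Y\setminus D_{i+1}$ by an $i$-equivalent set preserves the class of $Y$. Thus every class at step $i+1$ is found by adding at most $4d$ vertices of $D_{i+1}$ to a representative from step $i$. We start from the empty set. The final, empty layer gives the required representatives. ∎

### 5.3 Few addresses suffice

**Lemma 11.** A sufficient set of $O(p^{d+1})$ addresses can be computed in polynomial time.

*Proof.* Let $a$ be an embedding of some $F\in\mathcal F$ in $G$. Each block $B$ meeting $a(F)$ has a *record*. It consists of $B$, the set $a^{-1}(B)$, and, if $B$ is a stripe, the function $\lambda\circ a$ on that set. For fixed $F$, each block has at most $4^d$ possible records.

The *signature* of $a$ is its set of records. It determines the address of every $a(u)$. A signature has at most $d+1$ records. To see this, order $V(F)$ so that each vertex after the first has an earlier neighbor. By (B1), the first vertex contributes at most two blocks, and each later vertex contributes at most one new block.

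For each $F$, let $\Sigma_F$ initially contain the signatures of all embeddings of $F$. Identify each component of a relevant graph with its member of $\mathcal F$. We maintain this invariant:

> Every relevant graph that embeds in $G$ has an embedding whose restriction to each component $F$ has its signature in $\Sigma_F$.

Put $r=2p\cdot4^d+2$. While some $\Sigma_F$ has more than $C_{d+1}r^{d+1}$ members, find a sunflower with $r$ members in it and delete one member $\sigma$.

To check the invariant, take an embedding as in the invariant before the deletion, with image $W$. Suppose its restriction $a$ to some component $F$ has signature $\sigma$. The set $W$ meets at most $2p$ blocks, and these have at most $2p\cdot4^d$ possible records. Petals are disjoint, so some member $\sigma'\neq\sigma$ of the sunflower has none of these records in its petal. Consequently:

> **(5)** Every record of $\sigma'$ whose block meets $W$ also belongs to $\sigma$.

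Let $a'$ be an embedding of $F$ with signature $\sigma'$. Consider a stripe $S$ that meets both $a'(F)$ and $W$. By (5), $a$ and $a'$ send the same vertices of $F$ into $S$, with the same labels. For every such $S$, replace $a'$ by $a$ on these vertices. By Lemma 6, the result is an embedding $a''$ of $F$ with signature $\sigma'$.

We claim that $a''(F)$ does not touch $W\setminus a(F)$. Otherwise some $v\in a''(F)$ and $w\in W\setminus a(F)$ are equal or adjacent, so they share a block $B$. If $B$ is a stripe, then $v\in a(F)$ by construction. If $B$ is a hub, then this clique meets $a(F)$ by (5). In both cases $w$ touches $a(F)$. This is impossible, since $a(F)$ is a component of $G[W]$.

So we can replace $a$ by $a''$ without changing the other components. Repeating this for every component with signature $\sigma$ proves the invariant.

At the end $O(p^{d+1})$ signatures remain. Each determines at most $d$ addresses, and these addresses form a sufficient set. ∎

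For cliques we use a high-degree argument, in the spirit of those in [DM, HML].

**Lemma 12.** If $\mathcal F=\{K_d\}$, a sufficient set of $O(p^2)$ addresses can be computed in polynomial time.

*Proof.* Let $M$ be the vertex set of a maximal packing, so $|M|=O(p)$ by (3). Let $\mathcal S_0$ be the set of stripes meeting $M$. Let $\mathcal C_0$ be the set of hubs meeting $M$ or a stripe of $\mathcal S_0$. Both sets have size $O(p)$.

A hub in $\mathcal C_0$ is *heavy* if its vertices have at least $2p+d$ distinct addresses, and *light* otherwise. Select $2p+d$ addresses from each heavy hub and all addresses from each light hub. Let $\mathcal B$ consist of $\mathcal S_0$ and all blocks in selected addresses, so $|\mathcal B|=O(p^2)$. Let $\mathcal A$ contain:

* the selected addresses;
* for each stripe in $\mathcal B$, the at most three addresses of its vertices;
* for each hub in $\mathcal B$, the addresses of its vertices that do not touch $M$.

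By maximality, a hub has fewer than $d$ vertices that do not touch $M$. Hence $|\mathcal A|=O(p^2)$.

Let $W$ be the image of a relevant graph, and let $A$ be one of its components. We show that $A$ either uses only addresses in $\mathcal A$, or can be replaced by a clique that does without changing $W\setminus A$.

*Case 1: $A$ meets a heavy hub $C$.* Then $W\setminus A$ avoids $C$ and meets at most $2p$ blocks. Each block other than $C$ belongs to at most one address selected from $C$. So at least $d$ of these addresses contain no block that meets $W\setminus A$. Take one vertex with each of $d$ such addresses. These vertices form a $d$-clique that can replace $A$.

*Case 2: $A$ meets no hub of $\mathcal C_0$.* Since $A$ touches $M$, it meets a stripe $S\in\mathcal S_0$. All vertices of $A\cap S$ have label $0$. Thus $A\subseteq S$, and its addresses are in $\mathcal A$.

*Case 3: $A$ meets no heavy hub, and some $v\in A$ lies in a light hub.* Each $w\in A$ shares a block $B$ with $v$, and $B\in\mathcal B$. The address of $w$ is in $\mathcal A$ if $B$ is a stripe, if $B\in\mathcal C_0$, or if $w$ does not touch $M$.

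Otherwise $B$ is a hub outside $\mathcal C_0$, and $w$ lies in a block $B'$ that meets $M$. If $B'$ were a stripe, $B$ would be in $\mathcal C_0$. So $B'$ is a hub of $\mathcal C_0$. It is light because it meets $A$, and therefore the address of $w$ was selected. ∎

Lemmas 10–12 prove Theorem 9. For Theorem 3, let $\mathcal F$ be the set of component types of $H$ and put $p=hk$. Then $c,d\le h$, which gives both vertex bounds.

For the encoding, let $H$ be connected and $h\ge3$. If $H$ was removed in §5.1, then $|X|=O(k)$ and there is nothing to prove. Otherwise, renumber the blocks that meet $X$. Write down the address of each vertex and the adjacency matrix of each $G[X\cap S]$. These determine $G[X]$. By (4) with $c=1$, they take $O(k^{h+1}\log k+k^4)=O(k^{h+1}\log k)$ bits. ∎

## 6. Proof of Theorem 4

Write $\operatorname{Line}(R)$ for the line graph of $R$. We use two reductions.

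**Reduction I: from Clique.** Given a graph $R$ and an integer $s$, take two disjoint cliques, each a copy of $V(R)\times[s]$. Join $(x,i)$ in the first to $(y,j)$ in the second if either $i=j$ and $x=y$, or $i\ne j$ and $xy\in E(R)$. This graph has independence number at most 2, so it is claw-free.

Let $P=K_{2s}$, and use the $2s$ copies of the sets $V(R)\times\{i\}$ as the lists. A list embedding must choose the same vertex of $R$ on both sides for each $i$. So one exists exactly when $R$ has an $s$-clique.

**Reduction II: from $d$-Set Packing.** Let $d\geq3$ and $h=d+3$. Let $H$ consist of a clique $K_{d+2}$ and one more vertex, adjacent to exactly two clique vertices $u,v$. This is the line graph of a triangle with $d$ pendant edges at one vertex, a "fountain" in [JM].

Given a family of $d$-sets, build a graph $R$ with one vertex for each element. For each set $Z$, add a new triangle and join one of its vertices, $c_Z$, to the elements of $Z$. Let $G=\operatorname{Line}(R)$. The $h$ edges added for $Z$ induce a copy $H_Z$ of $H$ in $G$. Let $u_Z,v_Z$ be the two triangle edges at $c_Z$.

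The only edges of $G$ whose ends have two non-adjacent common neighbors are the edges $u_Zv_Z$. Indeed, the ends must be two edges of a triangle of $R$ that meet at a vertex of degree at least 3. So every embedding of $H$ maps $\{u,v\}$ to some $\{u_Z,v_Z\}$. Since $u$ is adjacent to all other vertices of $H$, the image lies in $N[u_Z]=V(H_Z)$.

Thus the $H_Z$ are the only copies of $H$. Two of them touch exactly when their sets intersect. Hence $kH$ embeds in $G$ exactly when the family contains $k$ disjoint sets.

**Part 1.** If the class contains all complete graphs, use Reduction I. Otherwise its members have bounded clique number and are claw-free, so they have bounded degree by Ramsey's theorem.

Korhonen [Ko] proved that a graph of bounded degree and sufficiently large treewidth contains, as an induced subgraph, a subdivision of a large wall or the line graph of one. Subdivided walls contain claws. So the connected graphs $F$ with $\operatorname{Line}(F)$ in our class have unbounded treewidth.

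For every recursively enumerable class of graphs $F$ of unbounded treewidth, the following problem is W[1]-hard [Gr, Ma]. Given $F$ and a graph $R$ whose vertices are partitioned into sets $V_x$ for $x\in V(F)$, choose $v_x\in V_x$ so that $v_xv_y\in E(R)$ for all $xy\in E(F)$.

Give the vertex $xy$ of $\operatorname{Line}(F)$ the list of edges of $R$ between $V_x$ and $V_y$. A solution gives a list embedding in $\operatorname{Line}(R)$. Conversely, in a list embedding the images of $xy$ and $xz$ share an end, which must lie in $V_x$. So all edges at $x$ select the same vertex $v_x$, and we obtain a solution.

**Part 2.** Under ETH, $s$-Clique has no $f(s)n^{o(s)}$ algorithm [CHKX]. Reduction I has $p=t=2s$, which gives the first claim.

Under ETH, Independent Set on subcubic graphs has no algorithm subexponential in the number of vertices [IPZ, JS]. Replace each vertex by its set of incident edges, padded to size 3 with private elements. Reduction II with $d=3$ gives the second claim.

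**Part 3.** (a) Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, $d$-Set Packing with $d\ge3$ has no compression to $O(k^{d-\varepsilon})$ bits [DM]. Apply Reduction II.

(b) Under the same assumption, packing $k$ vertex-disjoint stars $K_{1,h}$ with $h\ge2$ has no kernel with $O(k^{2-\varepsilon})$ edges [DM]. For $h\ne3$, such packings in $R$ are exactly the induced copies of $kK_h$ in $\operatorname{Line}(R)$. A vertex set $X$ of $\operatorname{Line}(R)$ induces the line graph of a subgraph of $R$ with $|X|$ edges. So a set $X$ of size $O(k^{2-\varepsilon})$ would give such a kernel.

(c) Induced $K_2$-Matching is NP-hard on line graphs [KR]. Given any number of such instances with the same $k\ge2$, take their disjoint union and add all edges between different instances. An induced subgraph with connected complement lies within one instance. Both the fork and $kK_2$ have connected complements. So the new graph is fork-free, and it contains an induced $kK_2$ exactly when some instance does. This is an OR-cross-composition, which excludes a polynomial kernel [BJK]. ∎

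## 7. Remaining gaps

For connected $h$-vertex graphs $H$ with $h\ge6$, the worst-case exponent of the kernel's bit size lies between $h-3$ and $h+1$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We do not determine it exactly. Theorems 1 and 4 identify bounded treewidth as the boundary of tractability for hereditary classes of claw-free patterns with lists. We do not prove the corresponding hardness without lists.
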